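\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\HH{\mathbb H}
\def\Q{\mathcal Q}\def\CC{\mathcal C}\def\P{\mathcal P}\def\GG{\mathcal G}
\def\dd{\mathrm d}\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}

\title[Large deviations for rank-based models with common noise]{Dynamical and stationary large deviations for rank-based models with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

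\begin{document}

\begin{abstract}
We prove a large deviations principle for the empirical measure of diffusions whose drifts, volatilities and exposures to a common noise depend on their ranks. It holds conditionally on every continuous path of the common noise, for bounded measurable drift and volatility, exposure of bounded variation, and an arbitrary initial distribution. Without common noise, it removes the regularity, ellipticity and moment assumptions from a theorem of Dembo, Shkolnikov, Varadhan and Zeitouni. Under a stability condition we also prove a large deviations principle for the stationary distribution, which in general is neither reversible nor explicit. Its rate function is a random quasi-potential. Both results rest on a law of large numbers that holds, on one sequence of likely events, for all initial conditions, noise paths and controls at once.
\end{abstract}
\maketitle

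\section{Introduction}

The subject of this paper is the probability of rare events, for large $n$, in the particle system
\begin{equation}\label{system}
\dd X^{n,i}_t=b^n\big(F_{\nu^n_t}(X^{n,i}_t)\big)\,\dd t+\sigma^n\big(F_{\nu^n_t}(X^{n,i}_t)\big)\,\dd B^{n,i}_t+\gamma^n\big(F_{\nu^n_t}(X^{n,i}_t)\big)\,\dd W_t,
\end{equation}
$i=1,\dots,n$. The Brownian motions $B^{n,1},\dots,B^{n,n},W$ are independent, and $F_{\nu^n_t}$ is the cumulative distribution function (CDF) of $\nu^n_t=\frac1n\sum_i\delta_{X^{n,i}_t}$. Thus the $k$-th smallest particle has drift $b^n(k/n)$, idiosyncratic volatility $\sigma^n(k/n)>0$, and exposure $\gamma^n(k/n)$ to the common noise $W$. Weak existence and uniqueness follow from \cite{BP}.

In stochastic portfolio theory the particles are the logarithmic capitalizations of $n$ firms, and $\nu^n_t$, taken up to translations, is the distribution of capital. Rank-based models are used there because they reproduce the observed stability of this distribution \cite{Fe,BFK}. A large deviations principle (LDP) quantifies that stability: it says how unlikely each atypical distribution of capital is, over a finite horizon or in the stationary regime.

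Without common noise, the law of large numbers \cite{Sh,JR} and the central limit theorem \cite{KS18} are known. The finite-horizon LDP is due to Dembo, Shkolnikov, Varadhan and Zeitouni \cite[Theorem 1.4]{DSVZ}. They assume that the drift is Lipschitz, that the squared volatility is bounded away from zero and has a Lipschitz derivative, and that the initial measures have bounded second moments and a limit with a density in $L^r$ for some $r>1$. Reygner \cite{Re} proved the stationary LDP for constant volatility, in which case the system is reversible with respect to an explicit Gibbs measure. For general volatilities no formula for the stationary law is known.

A common noise represents systematic risk. Kolli and Shkolnikov \cite{KS19} studied one that moves all particles equally. Shkolnikov and Yeung \cite{SY}, whose paper is our starting point, let the exposure depend on the rank. For coefficients sampled from $b,\gamma\in C^1$ and a continuous $\sigma$, with $\sigma,\gamma>0$, they showed that the empirical CDF converges to the pathwise entropy solution, in the sense of \cite{GS}, of
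\begin{equation}\label{spde}
\dd u=\big(-b(u)u_x+\tfrac12(\sigma^2(u)u_x)_x\big)\,\dd t-\gamma(u)u_x\circ\dd W_t .
\end{equation}
LDPs for mean field systems with common noise are available when that noise has a constant coefficient \cite{DLR} or a vanishing intensity \cite{BC}, but to our knowledge not for \eqref{system}. The difficulty is that, given $W$, a rare event is produced by an extra drift which is merely square integrable and may depend on the whole path of $W$. It\^o calculus does not apply to \eqref{spde} with such a drift. Even without common noise, the analysis of equations with square integrable controls is a central part of \cite{DSVZ} and, for the zero range process, of \cite{FG}.

In this paper we prove the finite-horizon and the stationary LDP for \eqref{system}. We work with the quantile function $q_t=u(t,\cdot)^{-1}$. Formally, \eqref{spde} becomes
\begin{equation}\label{eq}
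\dd q=\Big(f-\partial_\xi\frac{\sigma^2}{2\,\partial_\xi q}\Big)\dd t+\gamma\,\dd z,\qquad \xi\in(0,1),\qquad q_0=y,
\end{equation}
with $f=b$ and $z=W$. In these variables both the common noise and the control are additive.

\subsection{Notation}
We identify $\P(\R)$ with the set $\Q$ of quantile functions, that is, of non-decreasing left-continuous maps $(0,1)\to\R$. The complete metric $d(y,y')=\int_0^1|y-y'|\wedge1\,\dd\xi$ induces weak convergence. The Wasserstein space $\P_p(\R)$ is $\Q\cap L^p$ with the distance $\|y-y'\|_p$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,1)$, $\bar g$ for the mean of $g$, $\dd g$ for its Stieltjes measure on $(0,1)$, and $\TV(g)$ for its total variation.

A vector $g\in\R^n$ is identified with the step function equal to $g_k$ on $(\frac{k-1}n,\frac kn]$. We let $\Pi_n$ be the orthogonal projection onto these functions, and $\Q_n=\Q\cap\R^n$. The points $k/n$ are \emph{grid points}, and a \emph{grid interval} has grid points as endpoints.

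Fix $T>0$. Let $\CC=C([0,T];\Q)$, with the uniform metric $d_T$. Let $C_0$ be the space of continuous $z:[0,T]\to\R$ with $z_0=0$. Put $\HH=L^2([0,T]\times(0,1))$ and $\HH_n=L^2([0,T];\R^n)\subset\HH$. All LDPs have speed $n$.

For an interval $J$ with endpoints $\alpha<\alpha'$, let $\bar g_J$ be the mean of $g$ over $J$, and set
\[
\Psi_J[g](\xi)=\int_\alpha^\xi(\bar g_J-g)\,\dd\eta,\qquad \psi_J(\xi)=(\xi-\alpha)(\alpha'-\xi).
\]
We omit the subscript when $J=(0,1]$. If $|J|\ge1/2$ and $y$ is non-decreasing, then $\Psi_J[y]$ is concave and
\begin{equation}\label{Psi}
|\Psi_J[g]|\le\sqrt{2\psi_J}\,\|g\|_{L^2(J)},\qquad \Psi_J[y]\le2\psi_J\osc_Jy,\qquad \|y-\bar y_J\|_{L^1(J)}=2\max\Psi_J[y].
\end{equation}

\subsection{Main results}
The first assumption is in force throughout.

\begin{assumption}\label{A1}
The coefficients $b^n,\sigma^n,\gamma^n\in\R^n$ are uniformly bounded and converge in $L^2(0,1)$ to $b,\sigma,\gamma$. Moreover, $\sigma^n>0$ and $\sup_n\TV(\gamma^n)<\infty$.
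\end{assumption}

\begin{assumption}\label{A2}
The initial positions are deterministic, and the quantile functions $y^n$ of $\nu^n_0$ converge in $\Q$ to some $y$.
\end{assumption}

Any bounded measurable $b$ and $\sigma\ge0$, and any $\gamma$ of bounded variation, can occur as limits. The conditional law of $\nu^n$ given $W=z$ has a unique version $\mathsf P^{n,z}$ that is weakly continuous in $z\in C_0$; see Section \ref{sec:dyn}. We denote by $S[y,z,f]\in\CC$ the solution of \eqref{eq}, which is constructed in Subsection \ref{sub:eq}, and set
\begin{equation}\label{rate}
I^z(q)=\inf\big\{\tfrac12\|v\|_\HH^2:\ q=S[y,z,b+\sigma v]\big\},\qquad\inf\emptyset=\infty.
\end{equation}

\begin{theorem}\label{thm:dyn}
Under Assumptions \ref{A1} and \ref{A2}, the following hold for every $z\in C_0$.
\begin{enumerate}[(i)]
\item If $z^n\to z$ in $C_0$, then $\mathsf P^{n,z^n}$ satisfies the LDP on $\CC$ with good rate function $I^z$. If $y^n\to y$ in $L^p$ for some $p\in[1,2)$, the same LDP holds on $C([0,T];\P_p(\R))$.
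\item Let $\sigma>0$ a.e., $y\in L^2$ and $I^z(q)<\infty$. Put $H_t(\xi)=\int_0^\xi(q_t-y-bt-\gamma z_t)\,\dd\eta$. The pointwise derivatives $\dot H$ of $H$ in $t$ and $w$ of $q$ in $\xi$ exist a.e., and
\[
I^z(q)=\frac12\int_0^T\!\!\int_0^1\frac1{\sigma^2}\Big|\partial_\xi\Big(\dot H+\frac{\sigma^2}{2w}\Big)\Big|^2\dd\xi\,\dd t.
\]
\item Let $\sigma>0$ a.e. and $z\in C^1$, for instance $z=0$. For every $q\in\CC$ with $q_0=y$,
\[
I^z(q)=\sup_g\bigg\{\int_0^1g\,\dd\xi\,\bigg|_0^T-\int_0^T\!\!\int_0^1\Big(\partial_tg+(b+\gamma\dot z)g_x+\frac{\sigma^2}2(g_{xx}+g_x^2)\Big)\dd\xi\,\dd t\bigg\},
\]
where $g\in C_c^\infty([0,T]\times\R)$ and its derivatives are evaluated at $(t,q_t(\xi))$.
\item If $\bar\gamma\ne0$ and $y^n\to y$ in $L^1$, the unconditional laws of $\nu^n$ satisfy the weak LDP on $C([0,T];\P_1(\R))$ with rate function $\inf_{z\in C_0}I^z$.
\end{enumerate}
\end{theorem}

\begin{remark}
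The only zero of $I^z$ is $S[y,z,b]$, so (i) makes the law of large numbers exponentially fast along each noise path. For atomless measures, the substitution $x=q_t(\xi)$ turns (iii) into the Dawson--G\"artner functional \cite{DG} used in \cite{DSVZ}. The range $p<2$ is sharp: one of $n$ independent Brownian particles travels a distance $\sqrt n$ with probability $e^{-O(n)}$, which rules out exponential tightness in $\P_2(\R)$. In (iv), ``weak'' means that the upper bound is for compact sets. That rate function is not good, since it vanishes at $S[y,z,b]$ for every $z$.
\end{remark}

For the stationary regime we require that small firms grow faster on average than large ones.

\begin{assumption}\label{A3}
\begin{enumerate}[(a)]
\item $b$ is continuous on $[0,1]$ and $b^n\to b$ uniformly. Moreover, $b(0)>\bar b>b(1)$ and $B_*(\xi):=\int_0^\xi(b-\bar b)\,\dd\eta>0$ for $0<\xi<1$.
\item There is an $L<\infty$ such that $|\gamma^n_{k+1}-\gamma^n_k|\le L/n$ for all $n$ and $k$.
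\end{enumerate}
\end{assumption}

For large $n$ the gaps between consecutive particles then have a unique invariant law. Run them in stationarity on $(-\infty,0]$, with $W_0=0$. Translate the configuration at time $0$ so that its quantile function lies in
\[
\Q^\circ=\Big\{y\in\Q:\int_{1/4}^{3/4}y\,\dd\xi=0\Big\},
\]
and let $\pi^{n,z}$ be its conditional law given $(W_t)_{t\le0}=z$.

Put $\HH_\infty=L^2((-\infty,0]\times(0,1))$. We call $q\in C((-\infty,0];\Q)$ an \emph{ancient solution} with control $v\in\HH_\infty$ if, for each integer $m\ge1$, its restriction to $[-m,0]$ is $S[q_{-m},z-z_{-m},b+\sigma v]$. We call it \emph{tempered} if $\osc_{[\delta,1-\delta]}q_{-m}=o(m)$ for each $\delta\in(0,1/2)$.

\begin{theorem}\label{thm:stat}
Under Assumptions \ref{A1} and \ref{A3}, the following hold for Wiener-a.e. $z$.
\begin{enumerate}[(i)]
\item For every $v\in\HH_\infty$ there is exactly one tempered ancient solution $q$ with control $v$ and $q_0\in\Q^\circ$. We write $S_\infty[z,v]=q_0$.
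\item The laws $\pi^{n,z}$ satisfy the LDP on $\Q^\circ$ with the good rate function
\[
V^z(y)=\inf\big\{\tfrac12\|v\|^2_{\HH_\infty}:\ y=S_\infty[z,v]\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the stationary distribution of capital concentrates exponentially fast on one random profile $S_\infty[W,0]$, determined by the history of the common noise. For $\gamma^n\equiv0$ the theorem is an LDP for the invariant laws themselves, with arbitrary rank-dependent volatility. It identifies their rate function with the quasi-potential, as \cite{BG} does for boundary driven exclusion. We do not claim a closed formula for $V^z$. We avoid centering at the mean because it is not weakly continuous, which is already an obstruction in \cite{Re}.
\end{remark}

\subsection{The controlled equation and a uniform law of large numbers}\label{sub:eq}
Given $q$, define
\begin{equation}\label{Lambda}
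\Lambda_t(\xi)=\int_0^\xi\Big(y+\gamma z_t+\int_0^tf_s\,\dd s-q_t\Big)\dd\eta .
\end{equation}
This is the continuum analogue of the collision local times. Equation \eqref{eq} says that $\partial_t\Lambda\cdot\partial_\xi q=\sigma^2/2$, but both factors may be measures. We express ``$\ge$'' by a family of linear inequalities and ``$\le$'' by an energy inequality. In the next definition and proposition, $\sigma\ge0$ may be any bounded measurable function of $(t,\xi)$.

\begin{definition}\label{def}
Let $y\in\Q\cap L^2$, $z\in C_0$ and $f\in\HH$. A path $q\in\CC$ with $q_0=y$ and $\sup_t\|q_t\|<\infty$ is a \emph{solution} with data $(y,z,f)$ if the following hold.
\begin{enumerate}[(a)]
\item $\Lambda_t(1)=0$ for all $t$.
\item For each $a>0$, $\ a\,\partial_t\Lambda+a^{-1}\partial_\xi q\ge\sqrt2\,\sigma$ as distributions on $(0,T)\times(0,1)$.
\item With $h_t=q_t-\gamma z_t$ and $Z_t(\xi)=\int_0^tz_s\,\dd_s\Lambda_s(\xi)$, for all $t$,
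\[
\tfrac12\|h_t\|^2+\int_0^1Z_t\,\dd\gamma\le\tfrac12\|y\|^2+\int_0^t\big(\tfrac12\|\sigma_s\|^2+\langle h_s,f_s\rangle\big)\dd s.
\]
\end{enumerate}
\end{definition}

The function $\Lambda$ is jointly continuous, and letting $a\to\infty$ in (b) shows that it is non-decreasing in $t$. Hence $Z_t$ is a Stieltjes integral. It is continuous on $[0,1]$ and vanishes at $0$ and $1$.

We also call $q\in\CC$ a \emph{weak solution} with drift $f$ if, for all $g\in C_c^\infty(\R)$ and all $t$,
\begin{equation}\label{weak}
\int_0^1g(q_t)\,\dd\xi=\int_0^1g(q_0)\,\dd\xi+\int_0^t\!\!\int_0^1\Big(g'(q_s)f_s+\tfrac12\sigma_s^2g''(q_s)\Big)\dd\xi\,\dd s.
\end{equation}

\begin{proposition}\label{prop}
\begin{enumerate}[(i)]
\item Let $q,q'$ be solutions with data $(y,z,f)$, $(y,z,f')$ and volatilities $\sigma,\sigma'$. Then
\[
\|q_t-q_t'\|^2\le\int_0^t\big(\|\sigma_s-\sigma_s'\|^2+2\langle q_s-q_s',f_s-f_s'\rangle\big)\dd s.
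\]
In particular, solutions are unique.
\item For a solution, the pointwise derivatives $P$ of $\Lambda$ in $t$ and $w$ of $q$ in $\xi$ satisfy $Pw=\sigma^2/2$ a.e.
\item If $z\in C^1$, the data $(y,z,f)$ and $(y,0,f+\gamma\dot z)$ have the same solutions.
\item If $\sigma>0$ a.e., a weak solution with drift $f$ and $q_0\in L^2$ is a solution with data $(q_0,0,f)$.
\end{enumerate}
\end{proposition}

The discrete counterpart of \eqref{eq} is a Skorokhod problem. Given a continuous \emph{input} $x:[0,T]\to\R^n$ with $x_0\in\Q_n$, one seeks $(q,\Lambda)$ such that
\begin{equation}\label{SP}
q_t=x_t-\partial_\xi\Lambda_t\in\Q_n.
\end{equation}
Here $\Lambda_t$ is continuous, linear between grid points, and zero at $0$ and $1$. For $0<k<n$, the function $t\mapsto\Lambda_t(k/n)$ starts at $0$, is continuous and non-decreasing, and increases only when coordinates $k$ and $k+1$ of $q_t$ coincide. For the gaps this is a reflection problem in the orthant with matrix $I-Q$, where $Q_{k,k\pm1}=1/2$ and the other entries vanish. Since $Q$ has spectral radius below one, there is a unique solution, and it is a continuous non-anticipative function of $x$ \cite[Theorem 1]{HR}.

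For $y\in\Q_n$, $z\in C_0$, $f\in\HH$ and $\beta\in(C_0)^n$, let $q^n[y,z,f](\beta)$ and $\Lambda^n[y,z,f](\beta)$ solve \eqref{SP} with
\[
x_t=y+\gamma^nz_t+\int_0^t\Pi_nf_s\,\dd s+\sigma^n\beta_t.
\]
We give $\beta$ the law $\PP$ of an $n$-dimensional Brownian motion. We write $(y^n,z^n,f^n)\to(y,z,f)$ if $y^n\to y$ in $\Q$, $z^n\to z$ uniformly, and $f^n\to f$ \emph{weakly} in $\HH$.

\begin{theorem}\label{thm:key}
Under Assumption \ref{A1}, there are a map $S:\Q\times C_0\times\HH\to\CC$ and Borel sets $\Omega_n\subset(C_0)^n$ with $\PP(\Omega_n)\to1$ such that the following hold.
\begin{enumerate}[(i)]
\item If, along any subsequence, $\beta^n\in\Omega_n$, $y^n\in\Q_n$ and $(y^n,z^n,f^n)\to(y,z,f)$, then
\[
q^n[y^n,z^n,f^n](\beta^n)\to S[y,z,f]\quad\text{in }\CC.
\]
\item $S$ is sequentially continuous. For $y\in L^2$, $S[y,z,f]$ is the solution with data $(y,z,f)$.
\item If $\|z\|_\infty,\|f\|_\HH\le M$, then $\sup_t\|S_t[y,z,f]-y\|\le C_M$. If $y,y'\in L^1$, then $\|S_t[y,z,f]-S_t[y',z,f]\|_1\le\|y-y'\|_1$.
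\item The restriction of $q=S[y,z,f]$ to $[s,t]$ is the solution $S[q_s,z-z_s,f]$ on that interval. For constants $c,c'$, $S_t[y+c,z,f+c']=q_t+c+c't$.
\end{enumerate}
\end{theorem}

By (ii), $S$ depends only on $\sigma$ and $\gamma$. The point of (i) is that $\Omega_n$ does not depend on the data, which may therefore be arbitrary functions of $\beta$. Both large deviations bounds then follow from Gaussian estimates, with no need to approximate paths of finite rate by smooth ones.

Several ingredients come from earlier work. The $L^2$ theory of conservation laws in quantile variables is Brenier's \cite{Br}. Jourdain and Reygner \cite{JR} used the reflected dynamics of the ordered particles to prove Wasserstein contraction. Our estimate for the dependence on $z$ is a form of Tanaka's inequality \cite{Ta}. The passage from isoperimetry to large deviations follows Ledoux \cite{Le}, under a hypothesis resembling the criterion of \cite{BD}. The stationary solution is built by the monotone scheme of Loynes \cite{Lo}.

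\subsection{Organization of the paper}
Theorem \ref{thm:key} is proved in Section \ref{sec:key}. Theorems \ref{thm:dyn} and \ref{thm:stat} are deduced from it in Sections \ref{sec:dyn} and \ref{sec:stat}. Appendix \ref{app:prop} proves Proposition \ref{prop}. Appendix \ref{app:aux} contains two lemmas on \eqref{SP} and one on Gaussian measures. The appendices do not use Sections \ref{sec:key}--\ref{sec:stat}.

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

\subsection*{Step 1. A priori bounds}
Let $\Omega_n^0$ be the set of $\beta$ such that
\[
\sup_t\|q^n_t[0,0,0]\|^2\le T\|\sigma^n\|^2+1,\qquad\sup_{t,\xi}\Big|\int_0^\xi\sigma^n\beta_t\,\dd\eta\Big|\le n^{-1/4}.
\]
By Doob's inequality in $t$ and then in $\xi$, the second supremum has second moment at most $16T\|\sigma^n\|^2/n$. Together with Lemma \ref{lem:SP}(c) for $x'=0$, this gives $\PP(\Omega_n^0)\to1$. We claim that for $\beta\in\Omega_n^0$, $y\in\Q_n$ and $\|z\|_\infty,\|f\|_\HH\le M$,
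\begin{equation}\label{apriori}
\sup_t\|q_t^n[y,z,f]\|\le\|y\|+C_M,\qquad\Lambda^n_T[y,z,f]\le C_M\sqrt\psi+2n^{-1/4}.
\end{equation}

First let $y=0$. The first bound implies the second, because $\Lambda_t(\xi)=\int_0^\xi(x_t-q_t)=-\int_\xi^1(x_t-q_t)$. For $z=0$ the first bound follows from Lemma \ref{lem:SP}(a). Lemma \ref{lem:SP}(b) and the second bound for $z=0$ then give it for all $z$.

For general $y$, the first bound follows from Lemma \ref{lem:SP}(a). Lemma \ref{lem:comp} with $\Theta=\Psi[\,y+q^n[0,z,f]\,]$ gives $\Lambda^n[y,z,f]\le\Lambda^n[0,z,f]$, and hence the second.

Finally, let $y^n\in\Q_n$ be any deterministic sequence. By Lemma \ref{lem:SP}(c) with $x'\equiv y^n$, we have $\sup_t\|q^n_t[y^n,0,0]-y^n\|^2\le T\|\sigma^n\|^2+1$ with probability tending to one. On the intersection $\Omega_n^1$ of this event with $\Omega_n^0$, Lemma \ref{lem:SP}(a),(b) and \eqref{apriori} give
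\begin{equation}\label{displ}
\sup_t\|q^n_t[y^n,z,f]-y^n\|\le C_M\quad\text{whenever }\|z\|_\infty,\|f\|_\HH\le M.
\end{equation}
The set $\Omega_n^1$ depends on $y^n$, but $C_M$ does not.

\subsection*{Step 2. Convergence for fixed data}
Fix $(y,z,f)$ with $y\in L^2$, and let $q^n=q^n[\Pi_ny,z,f]$. We show that a solution with these data exists and that $q^n$ converges to it in probability.

Suppose first that $\sigma>0$ a.e. and $z\in C^1$. For $g\in C_c^\infty(\R)$, It\^o's formula gives
\[
\dd\int_0^1g(q^n_t)\,\dd\xi=\int_0^1\Big(g'(q_t^n)(f_t+\gamma^n\dot z_t)+\tfrac12(\sigma^n)^2g''(q^n_t)\Big)\dd\xi\,\dd t+\dd M^n_t,
\]
where $M^n$ is a martingale with $\langle M^n\rangle_T\le C/n$. The reflection terms vanish by \eqref{sbp}, since $g'(q^n_t)$ has no jump at $k/n$ when $\Lambda_t(k/n)$ increases. So these real-valued processes are tight. By \eqref{apriori}, with probability tending to one $q^n$ stays in a ball of $L^2$, whose intersection with $\Q$ is compact in $\Q$. Hence $(q^n)$ is tight in $\CC$, and every limit point is a.s. a weak solution with drift $f+\gamma\dot z$. By Proposition \ref{prop}(iv), (iii) and (i), it is the unique solution with data $(y,z,f)$.

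In general, choose $z^j\in C_0\cap C^1$ converging to $z$. Define $q^{n,j}$ as $q^n$, but with $z^j$ and $\sigma^n+1/j$ in place of $z$ and $\sigma^n$, and let $q^{(j)}$ be its limit. By Lemma \ref{lem:SP}(b),(c) and \eqref{apriori}, there are $\eps_j\to0$ such that, for each $j$,
\[
\PP\Big(\sup_t\|q_t^{n,j}-q_t^n\|\le\eps_j\Big)\to1 .
\]
Fatou's lemma gives $\sup_t\|q^{(j)}_t-q^{(j')}_t\|\le\eps_j+\eps_{j'}$. Thus $q^{(j)}$ converges in $L^2$, uniformly in $t$, to some $q$, and $q^n\to q$ in probability in $\CC$. The associated functions $\Lambda^{(j)}$ converge uniformly and are monotone in $t$, so $Z^{(j)}\to Z$ boundedly and pointwise. All the conditions of Definition \ref{def} therefore pass to the limit.

\subsection*{Step 3. Asymptotic equicontinuity}
Suppose that, along a subsequence, $\beta^n\in\Omega_n^0$ and two sequences of data $(y^n,z^n,f^n)$ and $(\hat y^n,\hat z^n,\hat f^n)$, with $y^n,\hat y^n\in\Q_n$, have the same limit. We claim that the corresponding solutions of \eqref{SP} satisfy
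\begin{equation}\label{equi}
d_T(q^n,\hat q^n)\to0.
\end{equation}

\noindent\textbf{Step 3.1. Localization.}
Fix $\delta\in(0,1/4)$, and let $J_n$ be the smallest grid interval containing $[\delta,1-\delta]$. For large $n$ it lies in $J^*=[\delta/2,1-\delta/2]$, on which $|y^n|$ and $|\hat y^n|$ are bounded by some $R$. Truncate $y^n,\hat y^n$ at $\pm R$, and multiply $f^n,\hat f^n$ by $\mathbf 1_{J_n}$. The inputs do not change on $J_n$. By \eqref{local} and the second bound in \eqref{apriori}, each solution changes in $d_T$ by at most $C\sqrt\delta+o(1)$, with $C$ independent of $\delta$ and $R$.

It therefore suffices to prove \eqref{equi} for the modified data. Now $y^n$ and $\hat y^n$ have the same limit in $L^2$. By Lemma \ref{lem:SP}(a),(b) and \eqref{apriori}, we may assume that $\hat y^n=y^n$ and $\hat z^n=z^n$.

\smallskip\noindent\textbf{Step 3.2. Compactness.}
The functions $t\mapsto\Lambda^n_t(\xi)$ are monotone and uniformly bounded. By Helly's theorem, every subsequence has a further subsequence along which $\Lambda^n_t(\xi)$ converges for all $t$ and all rational $\xi$. The integrated inputs $\int_0^\xi x^n_t$ converge for all $(t,\xi)$. Hence, for each $t$, the convex functions $\xi\mapsto\int_0^\xi q^n_t$ converge on a dense set, and their derivatives $q^n_t$ converge a.e. Being monotone and bounded in $L^2$, the $q^n_t$ are uniformly bounded on $J^*$. So $q^n$ converges strongly in $L^2([0,T]\times J^*)$. We may assume the same for $\hat q^n$.

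By \eqref{energy},
\[
\tfrac12\|q^n_t-\hat q^n_t\|^2\le\int_0^t\langle q^n_s-\hat q^n_s,f^n_s-\hat f^n_s\rangle\,\dd s.
\]
The functions $f^n-\hat f^n$ are supported in $[0,T]\times J^*$ and tend weakly to zero. Thus the right side tends to zero for each $t$. It is uniformly $\frac12$-H\"older in $t$, so the convergence is uniform. This proves \eqref{equi}.

\subsection*{Step 4. Proof of (i)}
Let $\mathcal D$ be a countable set of data $\theta=(y,z,f)$ with $y$ bounded, which is dense in $\Q\times C_0\times\HH$ when $\HH$ has its norm topology. For $\theta\in\mathcal D$, let $S[\theta]$ be the solution from Step 2, and put $\Pi_n\theta=(\Pi_ny,z,f)$. Let $\Omega_n$ be the set of $\beta\in\Omega_n^0$ such that $d_T(q^n[\Pi_n\theta],S[\theta])\le1/m_n$ for the first $m_n$ elements of $\mathcal D$. By Step 2, $\PP(\Omega_n)\to1$ if $m_n\to\infty$ slowly enough.

For arbitrary data $\theta$, fix $\theta_k\in\mathcal D$ converging to $\theta$. Let $\theta^n\to\theta$ and $\beta^n\in\Omega_n$ be as in (i). Then
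\[
e_k:=\limsup_nd_T\big(q^n[\theta^n](\beta^n),S[\theta_k]\big)=\limsup_nd_T\big(q^n[\theta^n](\beta^n),q^n[\Pi_n\theta_k](\beta^n)\big)
\]
tends to zero as $k\to\infty$. Otherwise a diagonal sequence $\Pi_{n_k}\theta_k\to\theta$ would contradict \eqref{equi}. Since $d_T(S[\theta_k],S[\theta_l])\le e_k+e_l$, we may define $S[\theta]=\lim_kS[\theta_k]$, and (i) follows.

\subsection*{Step 5. Proof of (ii)--(iv)}
For $y\in L^2$, (i) and Step 2 identify $S[y,z,f]$ with the solution. Let $\theta_k=(y_k,z_k,f_k)\to\theta$. By (i) we can choose increasing $n_k$, as well as $\beta^{n_k}\in\Omega_{n_k}$ and $y^{n_k}\in\Q_{n_k}$, such that
\[
d(y^{n_k},y_k)+d_T\big(q^{n_k}[y^{n_k},z_k,f_k](\beta^{n_k}),S[\theta_k]\big)\le1/k.
\]
A second application of (i) gives $S[\theta_k]\to S[\theta]$. This proves (ii).

Part (iii) follows from \eqref{displ}, Lemma \ref{lem:SP}(a) and Fatou's lemma. The identities in (iv) hold for \eqref{SP} by uniqueness. To pass to the limit, apply (i) with $\beta^n\in\Omega_n$ whose increments on $[s,t]$ lie in the corresponding set for that interval. \qed

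\section{Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}

\subsection*{Step 1. The ranked particles}
Since $\sigma^n>0$, the occupation time formula shows that ties between particles occupy zero Lebesgue time. Let
\[
\beta^k_t=\sum_{i=1}^n\int_0^t\mathbf 1_{\{F_{\nu^n_s}(X^{n,i}_s)=k/n\}}\,\dd B^{n,i}_s.
\]
By L\'evy's characterization, $(\beta,W)$ is an $(n+1)$-dimensional Brownian motion.

The sum $s_k(x)$ of the $k$ smallest coordinates of $x\in\R^n$ is concave and Lipschitz. It is linear near any point whose $k$-th and $(k+1)$-th smallest coordinates differ. Apply It\^o's formula to the convolutions of $s_k$ with compactly supported mollifiers. The first-order terms converge uniformly in probability, because ties occupy zero time. Hence so do the second-order terms, which are non-increasing. We obtain
\[
s_k(X^n_t)=s_k(X^n_0)+\sum_{j\le k}\big(b^n_jt+\sigma^n_j\beta^j_t+\gamma^n_jW_t\big)-L^k_t.
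\]
Here $L^n=0$, and for $k<n$ the process $L^k$ is continuous, non-decreasing, and locally constant while the particles of ranks $k$ and $k+1$ are apart. This is \eqref{SP} with $\Lambda(k/n)=L^k/n$. So the quantile function of $\nu^n$ is $q^n[y^n,W,b^n](\beta)$, and $\mathsf P^{n,z}$ is the law of $q^n[y^n,z,b^n]$. It is the only continuous version because Wiener measure has full support.

\subsection*{Step 2. Proof of (i)}
Put $\GG_n=q^n[y^n,z^n,b^n]$ and $\GG(v)=S[y,z,b+\sigma v]$. For $v^n\in\HH_n$,
\[
\GG_n\Big(\beta+\int_0^\cdot v^n_s\,\dd s\Big)=q^n[y^n,z^n,b^n+\sigma^nv^n](\beta).
\]
If $v^n\to v$ weakly, then $b^n+\sigma^nv^n\to b+\sigma v$ weakly. By Theorem \ref{thm:key}(i), the hypothesis of Lemma \ref{lem:gauss} holds with $E_n=\Omega_n$. This gives the LDP on $\CC$.

If $y^n\to y$ in $L^p$ with $p<2$, take $E_n=\Omega_n\cap\Omega_n^1$. By \eqref{displ} and Theorem \ref{thm:key}(iii), the $p$-th powers of the quantile functions involved are integrable uniformly in $n$ and $t$. Convergence in $d_T$ then implies convergence in $C([0,T];\P_p(\R))$, and Lemma \ref{lem:gauss} applies in that space.

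\subsection*{Step 3. Proof of (ii) and (iii)}
In the setting of (ii), let $q=S[y,z,b+\sigma v]$. By \eqref{Lambda}, $H_t(\xi)=\int_0^t\int_0^\xi\sigma v-\Lambda_t(\xi)$. Proposition \ref{prop}(ii) gives $\dot H+\sigma^2/(2w)=\int_0^\xi\sigma v\,\dd\eta$ a.e. This determines $v$ and proves (ii).

For (iii), we claim that for every $y\in\Q$ the only weak solution with drift $f$ and initial value $y$ is $S[y,0,f]$. That $S[y,0,f]$ is a weak solution was shown in Step 2 of Section \ref{sec:key} for $y\in L^2$, and follows for all $y$ by continuity.

Conversely, let $q$ be a weak solution and $\chi_R(x)=R\tanh(x/R)$. By dominated convergence, \eqref{weak} holds for smooth $g$ with $g,g',g''$ bounded. Hence $\chi_R(q)$ is a weak solution with volatility and drift
\[
\sigma^R=\chi_R'(q)\,\sigma,\qquad f^R=\chi_R'(q)f+\tfrac12\chi_R''(q)\,\sigma^2.
\]
As $\sigma^R>0$ a.e., it is a solution by Proposition \ref{prop}(iv). Since $\sigma^R\to\sigma$ and $f^R\to f$ in $\HH$, Proposition \ref{prop}(i) and Gronwall's lemma give $\sup_t\|\chi_R(q_t)-S_t[\chi_R(y),0,f]\|\to0$ as $R\to\infty$. The claim follows from the continuity of $S$.

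Proposition \ref{prop}(iii) and continuity give $S[y,z,f]=S[y,0,f+\gamma\dot z]$ for all $y$. Let $\ell(g)$ be the expression in braces in (iii) without the term $g_x^2$. By the claim, $q=S[y,z,b+\sigma v]$ if and only if $\ell(g)=\langle v,\sigma g_x(\cdot,q)\rangle_\HH$ for all $g$. By the Riesz representation theorem, the infimum of $\frac12\|v\|_\HH^2$ over such $v$ equals $\sup_g\{\ell(g)-\frac12\|\sigma g_x(\cdot,q)\|_\HH^2\}$. This is (iii).

\subsection*{Step 4. Proof of (iv)}
We use the standard argument for mixtures, cf. \cite{DZ}. For an open set $O$ and $z\in C_0$, part (i) and a diagonal argument give
\[
\lim_{r\downarrow0}\liminf_n\tfrac1n\log\inf_{\|z'-z\|_\infty<r}\mathsf P^{n,z'}(O)\ge-\inf_OI^z.
\]
Balls have positive Wiener measure, so the lower bound follows.

For the upper bound, note that
\[
\overline{\gamma^n}\,W_t=\overline{q^n_t}-\overline{y^n}-\overline{b^n}\,t-\overline{\sigma^n\beta_t}.
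\]
The last term is a Brownian motion of variance $O(1/n)$, so it is exponentially tight in $C_0$. Given a compact set $K$ and $M<\infty$, there is thus a compact $\mathcal Z\subset C_0$ such that $\{\nu^n\in K,\ W\notin\mathcal Z\}$ has probability at most $e^{-Mn}$ for large $n$. By (i) and compactness, $\limsup_n\frac1n\log\sup_{z\in\mathcal Z}\mathsf P^{n,z}(K)\le-\inf_z\inf_KI^z$. Now let $M\to\infty$.

For lower semicontinuity, suppose that $S[y,z^j,b+\sigma v^j]$ converges in $C([0,T];\P_1(\R))$ and $(v^j)$ is bounded. Condition (a) of Definition \ref{def}, which extends to $y\in L^1$ by Theorem \ref{thm:key}(iii), shows in the same way that $(z^j)$ is precompact. The continuity of $S$ and the weak lower semicontinuity of the norm finish the proof. \qed

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

Call a grid interval \emph{admissible} if it contains $[\delta_0,1-\delta_0]$. We can choose $\delta_0\in(0,1/4)$ and $c>0$ such that, for large $n$,
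\begin{equation}\label{drift}
\Psi_J[b^n]\le-c\,\psi_J\quad\text{for every admissible }J.
\end{equation}
Indeed, pick $\delta_1,c_1>0$ with $b-\bar b\ge2c_1$ on $[0,\delta_1]$ and $b-\bar b\le-2c_1$ on $[1-\delta_1,1]$. For small $\delta_0$ and large $n$, the function $b^n-\overline{b^n}_J$ satisfies these bounds with $c_1$ in place of $2c_1$. This gives \eqref{drift} outside $[\delta_1,1-\delta_1]$. On that interval, $-\Psi_J[b^n]$ is uniformly close to the positive function $B_*$.

In particular, $B_*\ge c\psi$. We set $\kappa=c/8$, and take $n$ large from now on.

\subsection*{Step 1. The set of noise paths}
For a continuous $z$ on $(-\infty,0]$ with $z_t=o(|t|)$, let
\[
A_t=\sup_{u\le t}\big(L|z_u-z_t|-\kappa(t-u)\big).
\]
This is finite, and $A_t=o(|t|)$ as $t\to-\infty$. We prove the theorem for every such $z$ that admits integers $t_j\le-j$ with
\begin{equation}\label{good}
\sup_jA_{t_j}<\infty,\qquad\sup_{0\le u\le j}|z_{t_j+u}-z_{t_j}|\le1/j.
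\end{equation}
Almost every Brownian path qualifies. To see this, choose $a$ such that $\{A_0\le a\}$ has positive probability. For fixed $j$, the events $\{A_t\le a,\ \sup_{0\le u\le j}|W_{t+u}-W_t|\le1/j\}$ have positive probability by independence of increments. By the ergodic theorem, almost surely one of them occurs at an integer $t\le-j$.

\subsection*{Step 2. An auxiliary system}
For admissible $J$, let $r^{J,s}$ solve the Skorokhod problem for the coordinates in $J$ alone. It starts from $0$ at time $s$, and its input has increments $\frac12b^n\dd t+\sigma^n\dd\beta_t$. So it has half the drift and no common noise. Let $\hat r^{J,s}$ be $r^{J,s}$ minus its mean over $J$, and put $R^J_t=\sup_{s\le t}\|\hat r^{J,s}_t\|_{L^2(J)}$. We claim that
\begin{equation}\label{R}
\E\big[(R^J_t)^2\big]\le C_2,\quad\text{uniformly in }n,\ J\text{ and }t.
\end{equation}

By Lemma \ref{lem:comp}, $\Psi_J[r^{J,s}_t]$ increases as $s$ decreases. So does $\|\hat r_t^{J,s}\|_{L^2(J)}$, because centered non-decreasing functions satisfy $\int_J(g_1^2-g_2^2)\,\dd\xi=\int(\Psi_J[g_1]-\Psi_J[g_2])\,\dd(g_1+g_2)$. Hence $m(u)=\E\|\hat r^{J,s}_{s+u}\|^2_{L^2(J)}$ increases to $\E[(R^J_t)^2]$ as $u\to\infty$.

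Apply It\^o's formula to $\frac13\int_J|\hat r|^3\,\dd\xi$. The reflection terms vanish as before. With $g=\hat r|\hat r|$, the drift is at most $\frac12\int\Psi_J[b^n]\,\dd g+C\|\hat r\|_{L^2(J)}$. Since $|g(\xi)-g(\eta)|\ge\frac12|\hat r(\xi)-\hat r(\eta)|^2$,
\[
\int\psi_J\,\dd g=\frac12\int_J\!\int_J|g(\xi)-g(\eta)|\,\dd\xi\,\dd\eta\ge\frac14\|\hat r\|^2_{L^2(J)}.
\]
By \eqref{drift}, the drift is at most $C'-\frac c{16}\|\hat r\|^2_{L^2(J)}$. Taking expectations gives $\int_0^um\le16C'u/c$ for all $u$, and \eqref{R} follows.

\subsection*{Step 3. Confinement under an arbitrary control}
Let $q$ solve \eqref{SP} on $[s,t]$ with an input $x$ such that
\begin{equation}\label{input}
\dd x_u=(b^n+\sigma^nv_u)\,\dd u+\gamma^n\,\dd z_u+\sigma^n\,\dd\beta_u,
\end{equation}
where $v$ is $\R^n$-valued and square integrable. Let $C_1=2\sup_n\|\sigma^n\|_\infty^2/c$. We claim that, for every $\beta$ and every admissible $J$,
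\begin{equation}\label{conf}
\osc_Jq_s\le\frac{\kappa(t-s)}2\quad\Longrightarrow\quad\Psi_J[q_t]\le(2R^J_t+A_t)\sqrt{\psi_J}+C_1\int_s^t\|v_u\|^2\,\dd u.
\end{equation}

To prove this, apply Lemma \ref{lem:comp} on $[s,t]$ with
\[
\Theta_u=\Psi_J[r^{J,s}_u]+(z_u-z_t)\Psi_J[\gamma^n]+\big(A_t+2\kappa(t-u)\big)\psi_J+C_1\int_s^u\|v_{u'}\|^2\,\dd u'.
\]
On the grid, the second differences of $\psi_J$ equal $-2/n^2$, and those of $\Psi_J[\gamma^n]$ are at most $L/n^2$ in absolute value. By the definition of $A_t$, the function $(z_u-z_t)\Psi_J[\gamma^n]+(A_t+\kappa(t-u))\psi_J$ is therefore concave on the grid. It vanishes at the endpoints, so it is non-negative. Thus $\Theta_u$ is concave, and $\Theta_s\ge\kappa(t-s)\psi_J\ge\Psi_J[q_s]$ by \eqref{Psi}.

The terms in $\beta$ and $z$ cancel in the increments of $\Theta_u-\Psi_J[x_u]$, and the reflection term of $r^{J,s}$ is non-decreasing. So \eqref{drift} and \eqref{Psi} give
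\[
\dd\big(\Theta_u-\Psi_J[x_u]\big)\ge\Big(\frac c4\psi_J-\sqrt{2\psi_J}\,\|\sigma^n\|_\infty\|v_u\|+C_1\|v_u\|^2\Big)\dd u\ge0.
\]
Hence $\Psi_J[q_t]\le\Theta_t$ on the grid, which gives \eqref{conf} at grid points. It extends to $J$ because its left side is piecewise linear and its right side is concave.

\subsection*{Step 4. The equation without noise or control}
Let $w_*=\sigma^2/(2B_*)$, and let $q^*$ be the primitive of $w_*$ with mean zero. Since $w_*\le C/\psi$, the function $q^*$ grows at most logarithmically at the endpoints. We claim that for every $y\in\Q\cap L^1$ with mean zero,
\begin{equation}\label{wave}
\big\|S_t[y,0,b-\bar b]-q^*\big\|_1\to0\quad\text{as }t\to\infty.
\end{equation}
This is convergence to the traveling wave; see \cite{JR} for regular coefficients.

The constant path $q^*$ satisfies Definition \ref{def} for $f=b-\bar b$, with $\Lambda_t=tB_*$. By Theorem \ref{thm:key}(iii),(iv), the distance in \eqref{wave} is non-increasing, and it suffices to treat $y\in L^2$. Let $q=S[y,0,b-\bar b]$. Definition \ref{def}(c), \eqref{Lambda} and integration by parts give
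\begin{gather*}
\tfrac12\|q_t\|^2\le\tfrac12\|y\|^2+\tfrac t2\|\sigma\|^2-\int_0^t\!\!\int B_*\,\dd q_s\,\dd s,\\
\langle q_t,q^*\rangle=\langle y,q^*\rangle-\tfrac t2\|\sigma\|^2+\int_0^1\Lambda_tw_*\,\dd\xi.
\end{gather*}
Write $\dd q_s=w_s\,\dd\xi+\dd q^\perp_s$ with $\dd q_s^\perp$ singular. We have $\Lambda_t\ge\int_0^tP_s\,\dd s$ and $\|\sigma\|^2=2\int B_*w_*$. Also $Pw_*=B_*w_*^2/w$ by Proposition \ref{prop}(ii), with the convention $0/0=0$. Expanding $\frac12\|q_t-q^*\|^2\ge0$ yields
\[
\int_0^\infty\mathcal E_s\,\dd s\le\tfrac12\|y-q^*\|^2,\qquad\mathcal E_s:=\int B_*\frac{(w_s-w_*)^2}{w_s}\,\dd\xi+\int B_*\,\dd q_s^\perp.
\]

Let $e_s=\int B_*|\dd(q_s-q^*)|$. By the Cauchy--Schwarz inequality, $e_s^2\le\mathcal E_s\int B_*\,\dd q_s\le\mathcal E_s(e_s+\frac12\|\sigma\|^2)$. Hence $\liminf_{s\to\infty}e_s=0$. Since $q_s-q^*$ has mean zero, $\|q_s-q^*\|_1\le2\int\psi\,|\dd(q_s-q^*)|\le2e_s/c$. This proves \eqref{wave}.

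\subsection*{Step 5. Uniqueness of tempered ancient solutions}
Let $q$ be such a solution, with control $v$. We first show that, for every integer $t\le0$, $q_t\in L^1$ and
\begin{equation}\label{limconf}
\Psi[q_t]\le(C+A_t)\sqrt\psi+C_1\int_{-\infty}^t\|v_u\|^2\,\dd u.
\end{equation}
Fix $\delta<\delta_0$, and let $J_n$ be the smallest grid interval containing $J=[\delta,1-\delta]$. Since $q$ is tempered, there is an integer $s<t$ with $\osc_{[\delta/2,1-\delta/2]}q_s\le\kappa(t-s)/2$. Start \eqref{SP} at time $s$ from $\Pi_n((-n)\vee q_s\wedge n)$, with the input \eqref{input} and the control $\Pi_nv$. By \eqref{R}, for large $n$ we can choose $\beta^n$ with $R^{J_n}_t\le\sqrt{2C_2}$ and with increments on $[s,0]$ in the set $\Omega_n$ for that interval. By Theorem \ref{thm:key}(i), \eqref{conf} passes to the limit and gives \eqref{limconf} with $\Psi_J$ in place of $\Psi$. Now let $\delta\downarrow0$; the last identity in \eqref{Psi} shows that $q_t\in L^1$.

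Let $y_j=q_{t_j}-\overline{q_{t_j}}$. By \eqref{limconf}, \eqref{good} and \eqref{Psi}, the $y_j$ are bounded in $L^1$. By monotonicity,
\[
\int_0^\xi|y_j|=\Psi[y_j](\xi)+2\int_0^\xi y_j^+\le\Psi[y_j](\xi)+2\xi\|y_j\|_1,
\]
and similarly near $1$. The last term of \eqref{limconf} tends to zero along $t_j$. So the monotone functions $y_j$ are uniformly integrable, and a subsequence converges in $L^1$ to some $y$ with mean zero.

Fix an integer $\tau\ge1$. On $[0,\tau]$ we have $z_{t_j+\cdot}-z_{t_j}\to0$ uniformly and $v_{t_j+\cdot}\to0$ in $L^2$. By Theorem \ref{thm:key}(ii)--(iv), along the subsequence,
\[
q_{t_j+\tau}-\overline{q_{t_j}}-\bar b\tau\to S_\tau[y,0,b-\bar b]\quad\text{in }L^1.
\]
By \eqref{wave}, the limit is as close to $q^*$ as we wish if $\tau$ is large.

Now let $q'$ be another tempered ancient solution with the same control, and let $\eps>0$. Choosing a common subsequence and a common $\tau$, we get $\inf_{a\in\R}\|q_{t_j+\tau}-q'_{t_j+\tau}-a\|_1\le\eps$ for infinitely many $j$. By the $L^1$ contraction this bound persists at all later times, and so it holds at all times. Hence $q_t-q_t'$ is constant in $\xi$ for each $t$. By Theorem \ref{thm:key}(iv) the constant does not depend on $t$. It is zero if $q_0,q_0'\in\Q^\circ$.

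\subsection*{Step 6. Completing the proof}
Given an input on $(-\infty,0]$, solve \eqref{SP} with the same increments, starting from $0$ at time $s$. By Lemma \ref{lem:comp}, $\Psi[q_t]$ increases as $s\downarrow-\infty$. Suppose that it stays bounded for each negative integer $t$. Then the gaps converge, and by continuity of the Skorokhod map we obtain a solution on $(-\infty,0]$. We normalize it by $q_0\in\Q^\circ$ and call it the \emph{minimal solution}. Let $\GG_n(\beta)$ be its value at time $0$ for the input \eqref{input} with $v=0$, and set $\GG_n(\beta)=0$ if it does not exist.

By \eqref{R} and \eqref{conf} with $J=(0,1]$, the minimal solution exists for a.e. $(\beta,W)$. Its gaps form a stationary process adapted to the past increments of $(\beta,W)$, so their law is invariant. The gap process is a reflected Brownian motion with non-degenerate covariance and reflection matrix $I-Q$, and such a process has at most one invariant law \cite{HW}. Hence $\pi^{n,z}$ is the law of $\GG_n$ for a.e. $z$.

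Let $E_n$ be the set of $\beta$ such that $R^{(0,1]}_{-m}\le Km^{2/3}$ for all integers $m\ge1$, and such that, for $m\le m_n$, the increments of $\beta$ on $[-m,0]$ lie in the set $\Omega_n$ for that interval. If $K$ is large and $m_n\to\infty$ slowly, then \eqref{R} and Chebyshev's inequality give $\PP(E_n)\ge3/4$ for large $n$.

Suppose that, along a subsequence, $\beta^n\in E_n$ and $\R^n$-valued controls $v^n$ converge weakly to $v$ in $\HH_\infty$. By \eqref{conf}, the minimal solution $q^n$ for the input \eqref{input} with $(\beta^n,v^n)$ exists. It satisfies $q^n_0=\GG_n(\beta^n+\int_0^\cdot v^n)$ and, for all $m\ge1$,
\begin{equation}\label{temp}
\big\|q^n_{-m}-\overline{q^n_{-m}}\big\|_1\le2Km^{2/3}+A_{-m}+2C_1\sup_k\|v^k\|^2_{\HH_\infty}.
\end{equation}
The right side does not depend on $n$ and is $o(m)$.

Along a further subsequence, $q^n_{-m}-\overline{q^n_{-m}}$ converges in $\Q$ for each $m$. By Theorem \ref{thm:key}(i), $q^n-\overline{q^n_{-m}}$ converges uniformly on $[-m,0]$ to the corresponding solution with control $v$. The constants $\overline{q^n_{-m}}$ converge as well, because $q^n_0\in\Q^\circ$. So $q^n$ converges to an ancient solution $q$ with $q_0\in\Q^\circ$. It is tempered by \eqref{temp}, Fatou's lemma, and the bound $\osc_{[\delta,1-\delta]}y\le\delta^{-1}\inf_a\|y-a\|_1$ for $y\in\Q$.

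Taking $v^n=\Pi_nv$ proves existence in (i). By Step 5 the limit does not depend on the subsequence, so $q^n_0\to S_\infty[z,v]$ in general. This is the hypothesis of Lemma \ref{lem:gauss}, and (ii) follows. \qed

\appendix
\section{Proof of Proposition \ref{prop}}\label{app:prop}

\subsection*{Step 1. Proof of (i) and (ii)}
The functions $P$ and $w$ are the densities of the absolutely continuous parts of the measures $\partial_t\Lambda$ and $\partial_\xi q$. By Definition \ref{def}(b), $aP+w/a\ge\sqrt2\sigma$ a.e. for all rational $a>0$. Hence $Pw\ge\sigma^2/2$ a.e., and likewise $P'w'\ge\sigma'^2/2$.

Let $N=N_\eps$ and $D=D_\eps$ be the Neumann and Dirichlet heat semigroups on $(0,1)$ at time $\eps$. We have $N\partial_\xi\Lambda_t=\partial_\xi D\Lambda_t$, because $\Lambda_t\in H^1_0$. We also have $\partial_\xi Ng=D(\dd g)$ if $g$ has bounded variation, or is monotone and integrable. Thus
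\[
Nh_t=Ny+\int_0^tNf_s\,\dd s-\partial_\xi D\Lambda_t.
\]
Since $\Lambda$ is monotone in $t$, this is a continuous path of finite variation in $L^2$. The product rule, integration by parts in $\xi$, and the identity $\partial_\xi Nh_s=D(\dd q_s)-z_sD(\dd\gamma)$ give
\begin{align*}
\langle Nh_t,Nh_t'\rangle={}&\|Ny\|^2+\int_0^t\big(\langle Nh_s,Nf_s'\rangle+\langle Nh_s',Nf_s\rangle\big)\dd s-\int_0^1D_{2\eps}(Z_t+Z_t')\,\dd\gamma\\
&+\int_0^t\big\langle D(\dd q_s),\dd_sD\Lambda_s'\big\rangle+\int_0^t\big\langle D(\dd q_s'),\dd_sD\Lambda_s\big\rangle.
\end{align*}
The kernel of $D$ is non-negative, so the second line is at least $\int_0^t\int_0^1(Dw\,DP'+Dw'\,DP)$. By the Cauchy--Schwarz inequality, $Dw\,DP\ge\frac12(D\sigma)^2$. Therefore
\[
Dw\,DP'+Dw'\,DP\ge2\sqrt{(Dw\,DP)(Dw'\,DP')}\ge D\sigma\,D\sigma'.
\]
As $\eps\downarrow0$, $D_{2\eps}(Z_t+Z'_t)\to Z_t+Z'_t$ uniformly, and we obtain
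\begin{equation}\label{cross}
\langle h_t,h_t'\rangle+\int_0^1(Z_t+Z_t')\,\dd\gamma\ge\|y\|^2+\int_0^t\big(\langle h_s,f_s'\rangle+\langle h_s',f_s\rangle+\langle\sigma_s,\sigma_s'\rangle\big)\dd s.
\end{equation}
Subtracting this from the sum of the two energy inequalities gives (i), since $h-h'=q-q'$.

For $q'=q$, the same proof gives \eqref{cross} with $\sigma$ and $\sigma'$ replaced by $\sqrt{2Pw}\wedge R$, for any $R$. Comparing with the energy inequality and letting $R\to\infty$ gives $\iint2Pw\le\iint\sigma^2$. This proves (ii).

\subsection*{Step 2. Proof of (iii)}
Both sets of data give the same $\Lambda$, so only (c) needs checking. We have $Z_t=z_t\Lambda_t-\int_0^t\dot z_s\Lambda_s\,\dd s$ and $\int\Lambda_t\,\dd\gamma=\langle\gamma,h_t-y-\int_0^tf_s\,\dd s\rangle$. Hence
\[
\int_0^1Z_t\,\dd\gamma=z_t\langle\gamma,h_t\rangle-\int_0^t\big(\dot z_s\langle\gamma,h_s\rangle+z_s\langle\gamma,f_s\rangle\big)\dd s.
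\]
Insert this in (c) and add $\frac12z_t^2\|\gamma\|^2$ to both sides. The result is (c) for the data $(y,0,f+\gamma\dot z)$.

\subsection*{Step 3. Proof of (iv)}
By dominated convergence, \eqref{weak} holds for $g(x)=R^2\tanh^2(x/R)$, which satisfies $|g'|\le2\sqrt g$ and $g''\le2$. Gronwall's lemma and $R\to\infty$ give $\sup_t\|q_t\|<\infty$. Then \eqref{weak} extends to all smooth $g$ with $g''$ bounded. The choices $g(x)=x$ and $g(x)=x^2$ give (a) and (c).

For (b), let $\varphi_\eps$ and $\Phi_\eps$ be the density and the CDF of the centered Gaussian law of variance $\eps$. Let $\nu_t$ be the measure with quantile function $q_t$. Let $u^\eps_t$ and $q^\eps_t$ be the CDF and the quantile function of $\nu_t*\varphi_\eps$. With $U_t(x)=\int_{-\infty}^xu^\eps_t$,
\[
Q^\eps_t(\xi):=\int_0^\xi q^\eps_t\,\dd\eta=\max_x\big(x\xi-U_t(x)\big),
\]
and the maximizer $q^\eps_t(\xi)$ is continuous in $t$. By \eqref{weak},
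\[
\partial_tU_t(x)=\int_0^1\Big(\tfrac12\sigma_t^2\varphi_\eps(x-q_t)-f_t\,\Phi_\eps(x-q_t)\Big)\dd\eta.
\]
This is bounded and Lipschitz in $x$, with constants integrable in $t$. Evaluating the maxima at two nearby times at each other's maximizers shows that $Q^\eps$ is absolutely continuous in $t$, with derivative $-\partial_tU_t(q^\eps_t)$. That is,
\begin{equation}\label{Qeps}
\partial_tQ^\eps_t(\xi)=\int_0^\xi K^\eps_tf_t\,\dd\xi'-P_t^\eps(\xi),\qquad P_t^\eps(\xi)=\frac12\int_0^1\sigma_t^2(\eta)\,\varphi_\eps\big(q^\eps_t(\xi)-q_t(\eta)\big)\dd\eta.
\end{equation}
Here $K^\eps_t$ is the integral operator with kernel $\varphi_\eps(q^\eps_t(\xi)-q_t(\eta))\,\partial_\xi q^\eps_t(\xi)$. This kernel is doubly stochastic, so $2P^\eps\partial_\xi q^\eps=K^\eps\sigma^2\ge(K^\eps\sigma)^2$. Therefore
\begin{equation}\label{beps}
aP^\eps+a^{-1}\partial_\xi q^\eps\ge\sqrt2\,K^\eps\sigma\quad\text{for all }a>0.
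\end{equation}

Integrating \eqref{Qeps} shows that $\iint P^\eps$ is bounded as $\eps\downarrow0$. On the other hand,
\[
\int_0^1P^\eps_t\,\dd\xi=\frac12\int_0^1\!\!\int_0^1\sigma_t^2(\eta)\,\varphi_{2\eps}\big(q_t(\eta)-q_t(\eta')\big)\dd\eta\,\dd\eta'
\]
tends to infinity if $\nu_t$ has an atom and $\sigma_t>0$ a.e. By Fatou's lemma, $\nu_t$ is atomless for a.e. $t$.

Fix such a $t$. The kernel of $K^\eps_t$ is the joint density of $(u^\eps_t(q_t(\eta)+\sqrt\eps\,G),\eta)$, where $\eta$ is uniform and $G$ is an independent standard normal variable. As $u^\eps_t$ converges uniformly to the continuous function $F_{\nu_t}$, the first coordinate converges a.s. to $\eta$. So $K^\eps_tg\to g$ in $L^1$ for $g\in C([0,1])$. This extends to all $g\in L^1$, since $K_t^\eps$ is a contraction. Also $\sup_t\|q^\eps_t-q_t\|_1\le\sqrt\eps$. By \eqref{Qeps} and dominated convergence, $P^\eps\to\partial_t\Lambda$ as distributions. Letting $\eps\downarrow0$ in \eqref{beps} gives (b). \qed

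\section{Some auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:SP}
Let $(q,\Lambda)$ and $(q',\Lambda')$ solve \eqref{SP} with inputs $x$ and $x'$, and put $\Delta=q-q'$.
\begin{enumerate}[(a)]
\item If $x_t-x_t'=\Delta_0+\int_0^tg_s\,\dd s$, then for every grid interval $J=(\alpha,\alpha']$,
\begin{gather}
\|\Delta_t\|_{L^1(J)}\le\|\Delta_0\|_{L^1(J)}+\int_0^t\|g_s\|_{L^1(J)}\dd s+(\Lambda_t+\Lambda_t')(\alpha)+(\Lambda_t+\Lambda_t')(\alpha'),\label{local}\\
\dd\,\tfrac12\|\Delta_t\|^2\le\langle\Delta_t,g_t\rangle\,\dd t.\label{energy}
\end{gather}
In particular, $\|\Delta_t\|_p\le\|\Delta_0\|_p+\int_0^t\|g_s\|_p\,\dd s$ for $p=1,2$.
\item If $x-x'=\gamma^n\zeta$ with $\zeta\in C_0$, and $\eps=\|\zeta\|_\infty\TV(\gamma^n)$, then
\[
\|\Delta_t-\gamma^n\zeta_t\|\le2\eps+2\sqrt{\eps\|\Lambda_t'\|_\infty}.
\]
\item If $x,x'$ are adapted to the Brownian motion $\beta$ and $x-x'=\varsigma\beta$ with $\varsigma\in\R^n$, then $\sup_t\|\Delta_t\|^2\le T\|\varsigma\|^2+e$, where $\E[e^2]\le8T^2\|\varsigma\|_\infty^4/n$.
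\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda-\Lambda'$. For $\phi\in\R^n$, summation by parts gives the following identity for the time increments of $\lambda$:
\begin{equation}\label{sbp}
-\int_J\phi\,\partial_\xi(\dd\lambda)\,\dd\xi=\sum_{\alpha<k/n<\alpha'}(\phi_{k+1}-\phi_k)\,\dd\lambda(k/n)+\phi(\alpha+)\,\dd\lambda(\alpha)-\phi(\alpha')\,\dd\lambda(\alpha').
\end{equation}
The same identity holds for $\Lambda$ itself. When $\Lambda(k/n)$ increases we have $\Delta_{k+1}\le\Delta_k$, and when $\Lambda'(k/n)$ increases the reverse holds. So the sum in \eqref{sbp} is non-positive if $\phi$ is a non-decreasing function of $\Delta$. Taking $\phi=\Delta/\sqrt{\Delta^2+\delta}$ and letting $\delta\downarrow0$ gives \eqref{local}. Taking $\phi=\Delta$ and $J=(0,1]$ gives \eqref{energy}.

In (b), $\phi=\Delta-\gamma^n\zeta=-\partial_\xi\lambda$ has finite variation in time, and $\|\lambda_t\|_\infty\le\|\phi_t\|$. By \eqref{sbp},
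\[
\tfrac12\|\phi_t\|^2\le-\sum_k(\gamma^n_{k+1}-\gamma^n_k)\int_0^t\zeta_s\,\dd\lambda_s(k/n)\le\eps\|\Lambda_t+\Lambda_t'\|_\infty\le\eps\big(2\|\Lambda_t'\|_\infty+\|\phi_t\|\big),
\]
which gives the claim.

In (c), It\^o's formula and \eqref{sbp} give $\|\Delta_t\|^2\le t\|\varsigma\|^2+M_t$, where $M$ is a local martingale with $\dd\langle M\rangle_t\le\frac4n\|\varsigma\|_\infty^2\|\Delta_t\|^2\dd t$. Thus $\E\|\Delta_t\|^2\le t\|\varsigma\|^2$, and Doob's inequality bounds $e=\sup_t|M_t|$ as stated.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $(q,\Lambda)$ solve \eqref{SP} with input $x$, and let $J$ be a grid interval. Let $\Theta_t$ be concave functions on the grid points of the closure of $J$, continuous in $t$. Suppose that, at each of these points, $t\mapsto\Theta_t-\Psi_J[x_t]$ is non-decreasing and $\Psi_J[q_0]\le\Theta_0$. Then $\Psi_J[q_t]\le\Theta_t$ at these points for all $t$.
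\end{lemma}

\begin{proof}
We have $\Psi_J[q_t]=\Psi_J[x_t]+\Lambda_t-\ell_t$, where $\ell_t$ is the affine function agreeing with $\Lambda_t$ at the endpoints of $J$. On $J$ it is non-decreasing in $t$. For $\eps>0$, the function
\[
Y_t=\Psi_J[q_t]-\Theta_t-\eps(1+t+\psi_J)
\]
is negative at time $0$, and at the endpoints at all times. Suppose that it first vanishes at a time $t$ and an interior grid point $k/n$. Its second difference there is non-positive, so that of $\Psi_J[q_t]$ is strictly negative. Thus coordinates $k$ and $k+1$ of $q_t$ differ, and $\Lambda(k/n)$ is constant near $t$. Then $Y(k/n)$ is strictly decreasing near $t$, and so it is positive just before $t$. This is a contradiction. Now let $\eps\downarrow0$.
\end{proof}

In the last lemma the time interval is $[0,T]$ or $(-\infty,0]$, and $\HH,\HH_n$ denote the corresponding spaces. We write $\beta^v=\beta+\int_0^\cdot v_s\,\dd s$.

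\begin{lemma}\label{lem:gauss}
Let $\GG_n$ be Borel maps from $n$-dimensional Wiener space to a separable metric space $(\mathcal X,\rho)$, and let $\GG:\HH\to\mathcal X$. Let $E_n$ be Borel sets with $\PP(E_n)\ge3/4$ for large $n$. Suppose that $\GG_n((\beta^n)^{v^n})\to\GG(v)$ whenever, along a subsequence, $\beta^n\in E_n$, $v^n\in\HH_n$ and $v^n\to v$ weakly. Then the laws of $\GG_n$ satisfy the LDP with the good rate function $I(x)=\inf\{\frac12\|v\|_\HH^2:\GG(v)=x\}$.
\end{lemma}

\begin{proof}
Let $v_k\to v$ weakly. Choose increasing $n_k$ and $\beta_k\in E_{n_k}$ such that $v_k'=\Pi_{n_k}v_k$ satisfies $\|v_k'-v_k\|_\HH+\rho(\GG_{n_k}(\beta_k^{v_k'}),\GG(v_k))\le1/k$. The hypothesis then gives $\GG(v_k)\to\GG(v)$. So $\GG$ is weakly continuous on the closed ball $B_M$ of radius $M$, and $\{I\le M^2/2\}=\GG(B_M)$ is compact. By weak compactness,
\[
\eps_n:=\sup\big\{\rho(\GG_n(\beta^v),\GG(v)):\ \beta\in E_n,\ v\in B_M\cap\HH_n\big\}\to0.
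\]

The Cameron--Martin norm of the shift by $v\in\HH_n$ is $\sqrt n\|v\|_\HH$. Borell's inequality \cite{Bo} states that if $\PP(E)\ge1/2$, then the sum of $E$ and the Cameron--Martin ball of radius $r$ has inner measure at least $\Phi_1(r)\ge1-e^{-r^2/2}$. Hence, for large $n$,
\[
\PP\big(\rho(\GG_n,\GG(B_M))>\eps_n\big)\le e^{-nM^2/2}.
\]
A closed set on which $I>M^2/2$ is at positive distance from the compact set $\GG(B_M)$. This gives the upper bound.

For the lower bound, let $O$ be an open set containing $\GG(v)$. For large $n$, $\GG_n(\beta^{\Pi_nv})\in O$ for all $\beta\in E_n$. Let $G_n=\sum_k\int(\Pi_nv)_k\,\dd\beta^k$, a centered Gaussian variable. By the Cameron--Martin formula,
\[
\PP(\GG_n\in O)\ge\E\Big[\mathbf 1_{E_n}e^{-G_n-n\|\Pi_nv\|^2_\HH/2}\Big]\ge e^{-n\|v\|_\HH^2/2}\,\PP\big(E_n\cap\{G_n\le0\}\big)\ge\tfrac14e^{-n\|v\|_\HH^2/2}.\qedhere
\]
\end{proof}

\end{document}
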